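# Epidemic Thresholds and Dimensionality in Hierarchical Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Susceptible-infected-refractory dynamics of the Maki–Thompson type is analysed on the Watts–Dodds–Newman network in the limit of infinite population. For one hierarchy with branching ratio $b$ and large group size $g$, the largest homophily that allows global spreading is proved to be $\alpha_c=\ln b-e^{-\Theta(g)}$. For $H\ge2$ hierarchies, mean degree at least 9 and $g\ge10$, one infected node is proved to reach a positive fraction of the population with positive probability. The latter bounds are uniform over all homophilies, and indeed over every dependence of the link probability on social distance. They cover the parameters at which the effect was found numerically.

## I. Introduction

People meet in nested groups, and each person belongs to several such systems of groups, organized by residence, work or interest. The network of Watts, Dodds and Newman [1] describes this by $H$ independent hierarchies, with a homophily parameter $\alpha$ that suppresses links between socially distant nodes. Zheng, Hui, Trimper and Zheng [2] simulated an epidemic on this network, with branching ratio $b=2$, group size $g=10$, mean degree $z=9$ and up to 5120 nodes. For $H=1$ they observed a change from global to local spreading in the range $\ln2<\alpha<2$. For $H=2$ and $3$ they observed global spreading at every $\alpha$ tested.

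Their dynamics is the Maki–Thompson rule [3], under which a node recovers when it contacts a node that is no longer susceptible. The rule is not monotone, since one extra infection can stop other spreaders. A giant component therefore does not guarantee an outbreak.

The rule is understood on complete graphs [4] and regular trees [5]. On a ring with sufficiently many uniform shortcuts, Agliari *et al.* [6] proved that outbreaks of size $N^\gamma$, for some $\gamma<1$, have positive probability. On Cayley graphs of superlinear growth and degree $\Delta$, de Araújo *et al.* [7] proved survival when the ratio of stifling to transmission rates is below a threshold of order $1/(\Delta\ln\Delta)$. In Ref. [2] this ratio is one.

More is known about percolation. On a hierarchical lattice with link probabilities decaying as $\beta^{-x}$, the transition is nontrivial exactly when $b<\beta<b^2$ [8,9]. Here $\beta=be^\alpha$, so these results already explain why spreading should be local for $\alpha\ge\ln b$. At the marginal decay the susceptibility is doubly exponential in the coupling [10,11]. Ordinary epidemics with two overlapping group structures have been treated by branching processes [12].

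The present work obtains outbreaks of size proportional to $N$ for the unmodified rule. For $H=1$ it locates the transition and determines the exponential order of its distance from $\ln b$. For $H\ge2$ it proves the observation of Ref. [2] and extends it to arbitrary link profiles. Section II defines the network. Section III gives the dynamics, the theorems and their proofs, first for $H=1$ and then for $H\ge2$. Section IV is a summary.

## II. Model of the hierarchical population

Fix integers $b,g\ge2$, and let $N=gb^{l-1}$ with $l\to\infty$. A hierarchy has $b^{l-1}$ groups, which are the leaves of a $b$-ary tree. A *block* of level $k$ consists of the $b^{k-1}$ groups below one vertex. In each hierarchy, every node is placed in an independent uniform group.

The distance $x$ between two nodes is the lowest level of a block containing both. It equals $x$ with probability $n_x/N$, where $n_1=g$ and $n_x=g(b-1)b^{x-2}$ for $x\ge2$. In each hierarchy, pairs at distance $x$ are linked independently with probability $p_x$, where

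$$\sum_{x=1}^l n_xp_x=\lambda\equiv z/H. \tag{1}$$

The profile with homophily $\alpha$ is

$$p_x=1-e^{-w\pi_x/n_x},\qquad \pi_x=e^{-\alpha x}\Big/\sum_{y=1}^le^{-\alpha y}, \tag{2}$$

with $w$ fixed by Eq. (1). This is the independent-link form of the construction in Ref. [1], where a distance is drawn from $\pi$, a pair at that distance is joined, and repetitions are discarded. As in Ref. [2], the random-network limit is $\alpha=-\ln b$.

Two conventions differ from the simulations. The number of links is fixed only on average. Also, a pair linked in two hierarchies keeps both links; the expected number of such pairs in the whole network is at most $z^2/4$.

## III. Epidemic dynamics and results

Initially a uniformly chosen *seed* is infected (I) and all other nodes are susceptible (S). At each step a uniformly chosen I-node makes a *call* along a uniformly chosen link. If the target is susceptible, it becomes infected. Otherwise the caller becomes refractory (R). Nodes in state I or R are called *informed*, and $N_R$ is their final number.

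Spreading is *global* if $\liminf_N P(N_R\ge\varepsilon N)>0$ for some $\varepsilon>0$. It is *local* if $N_R$ is bounded in probability as $N\to\infty$.

**Theorem 1.** *Let $H=1$ and $z=g-1$, with the profile (2).*

*(a) There is $C=C(b)$ such that, for every $g\ge2$, spreading is local whenever $\alpha\ge\ln b-e^{-Cg}$.*

*(b) For each $\alpha_0\in(0,\ln b)$ there are $c>0$ and $g_0$, depending only on $b$ and $\alpha_0$, with the following property. If $g\ge g_0$ and $\alpha_0\le\alpha\le\ln b-e^{-cg}$, then $P(N_R\ge cN)\ge1/6$ for all large $N$.*

Thus the supremum $\alpha_c$ of the homophilies that give global spreading satisfies $e^{-Cg}\le\ln b-\alpha_c\le e^{-cg}$ for large $g$.

**Theorem 2.** *Let $H\ge2$, $z\ge9$ and $g\ge10$. There are $\varepsilon,c>0$, depending only on $H$ and $z$, such that $P(N_R\ge\varepsilon N)\ge c$ for all large $N$ and every profile satisfying Eq. (1).*

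Below, $c$ and $C$ denote positive constants that may change from line to line.

### A. One hierarchy: preliminaries

Put $\delta=\ln b-\alpha$ and assume $\alpha\ge\alpha_0$. In Secs. III A–C, constants depend only on $b$ and $\alpha_0$ unless stated otherwise.

We have $w\ge z\ge g/2$ and $\pi_1\ge1-e^{-\alpha_0}$, so $p_1\ge c$. Since $n_3\ge2g$, Eq. (1) gives $p_3<1/2$, and hence $w\le Cg$ when $\delta\ge0$. Therefore, for $\delta\ge0$,

$$p_x\ge c\,b^{-2x}e^{\delta x},\qquad \sum_{x>k}n_xp_x\le Cg\,e^{-\alpha k}=Cg\,b^{-k}e^{\delta k}. \tag{3}$$

For $\delta<0$, the inequality $p_1\le1-1/g$ gives $w\le Cg\ln g$. The sum in Eq. (3) is then at most $C(g\ln g)b^{-k}$.

*Group sizes.* Extend the sequence of node positions indefinitely. Let $N^-$ and $N^+-N^-$ be independent Poisson variables of mean $3N/4$. Let $P^\pm_\Gamma$ count the members of group $\Gamma$ among the first $N^\pm$ nodes. The pairs $(P^-_\Gamma,P^+_\Gamma)$ are independent across groups, with Poisson marginals of means $3g/4$ and $3g/2$. With probability $1-o(1)$ we have $N^-\le N\le N^+$, so these numbers bracket every true group size. All comparisons below are made on that event.

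*Private time.* Give each end of each link a rate-one Poisson clock. The clocks of node $v$ run on a private time $t_v$, which starts at zero. It advances only when $v$ is selected, and then up to the next ring. The ringing link is the one called. This reproduces the dynamics exactly.

Suppose that the status of a pair is disclosed only when both ends are informed. If $v$ is informed and $u$ is susceptible, all that is known is that no clock of $v$ has rung toward $u$. Such pairs are independently linked with conditional probability

$$\frac{p_xe^{-t_v}}{1-p_x+p_xe^{-t_v}}\le p_x. \tag{4}$$

### B. One hierarchy: local spreading

We prove Theorem 1(a), taking $\alpha_0=(\ln b)/2$. Near $\alpha=\ln b$, neighboring blocks share of order $g^2$ links. The first step shows that the effective coupling is only of order $g$.

*Domination by percolation.* Condition on the positions, the links inside groups and the first call. (An isolated seed gives $N_R=1$.) Every informed node now has a known *reference link* to an informed node. This is the link that infected it or, for the seed, the link first called.

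Use the sum of all private times as the time parameter, and consider the following counts. Both advance only while a node of $\Gamma$ is running.

- The count of infections from $\Gamma$ into another group $\Gamma'$ at distance $x$. By Eq. (4), its rate is at most $P^+_{\Gamma'}p_x$.
- The count of calls by nodes of $\Gamma$ along internal or reference links. Its rate is at least $\max(1,d_\Gamma)$, where $d_\Gamma$ is the least number of neighbors that any of the $P^+_\Gamma$ members has among the $P^-_\Gamma$ members. It never exceeds $2P^+_\Gamma$, because each such call infects a member or makes a member recover.

These counts have no common jumps. Meyer's theorem [13] states that counting processes with continuous compensators $A_i$ and no common jumps can be written, on an enlarged space, as $\Pi_i(A_i)$. The $\Pi_i$ are unit Poisson processes, independent of each other and of the initial data.

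The total private time spent in $\Gamma$ is therefore at most $L_\Gamma$, defined as the $(2P_\Gamma^++1)$-th point of $\Pi_\Gamma$ divided by $\max(1,d_\Gamma)$. The weights

$$V_\Gamma=1+P^+_\Gamma/g+L_\Gamma$$

are independent and identically distributed. Since $p_1\ge c$, Chernoff bounds give $P_\Gamma^+\le2g$ and $d_\Gamma\ge cg$ outside an event of probability $Ce^{-cg}$. Hence $EV_\Gamma^4\le C$.

Draw an arrow $\Gamma\to\Gamma'$ if $\Pi_{\Gamma\Gamma'}$ has a point below $gV_\Gamma V_{\Gamma'}p_x$. Given the weights, arrows are independent. Every infection between groups after the first call follows an arrow.

*Cuts.* Let $\Lambda_k$ be the level-$k$ block around a fixed group $\Gamma_0$, with $\Lambda_0=\emptyset$. If $k\le k'$ and $\delta k'\le1$, the mean number of arrows from $\Lambda_k$ to the outside of $\Lambda_{k'}$ is at most $Qb^{k-k'}$. Here $Q=Cg$ for $\delta\ge0$, and $Q=Cg\ln g$ for $\delta<0$.

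Set $J=\lceil e^{2Q}\rceil$ and $k=J^2+J$. The hypothesis of the theorem ensures $\delta k\le1$. Consider the shells $\Lambda_{iJ}\setminus\Lambda_{(i-1)J}$ for $1\le i\le J$.

The probability that an outward arrow jumps over one of these shells is at most $QJb^{-J}$. By Jensen's inequality, there is no arrow from shell $i$ to shell $i+1$ with probability at least $e^{-Q}$. These events are independent for odd $i$. A path from $\Gamma_0$ therefore leaves $\Lambda_{J^2}$ with probability at most

$$\psi=(1-e^{-Q})^{(J-1)/2}+QJb^{-J}.$$

Treating the groups of $\Lambda_{J^2}$ separately, and applying Cauchy–Schwarz to the others, we obtain

$$\phi\equiv\Big(\sum_{x>k}n_xp_x\Big)\sum_{\Gamma\subset\Lambda_k}E\big[V_{\Gamma_0}V_\Gamma;\ \Gamma_0\text{ reaches }\Gamma\text{ within }\Lambda_k\big]\le CQ\big(b^{-J}+\sqrt\psi\big).$$

This is at most $1/2$ if the constant in $Q$ is large enough.

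*Summation over paths.* We use $\phi<1$ as a finite-size criterion, as in Ref. [14]. Cut a self-avoiding path at its arrows of distance greater than $k$. Given the weights, each such arrow has probability at most $gV_\Gamma V_{\Gamma'}p_x$. Assign these two weights to the adjacent pieces.

The pieces use disjoint weights and arrows. For a product measure, the probability that increasing events occur disjointly is at most the product of their probabilities [15]. Writing each endpoint weight as $\int_0^\infty\mathbf 1_{V>t}\,dt$ extends this bound to the weighted pieces. Hence

$$E\sum_{\Gamma\text{ reached from }\Gamma_0}V_\Gamma\le Cb^k\sum_{j\ge0}\phi^j,$$

uniformly in $N$. For fixed $g$, the groups reached from a given group thus hold more than $n$ nodes with probability $O(1/n)$.

It remains to account for the first call. Given the positions and internal links, it involves $\Gamma$ with probability at most the conditional mean of $N^{-1}\sum_{v\in\Gamma}(1+\deg v)$. This sum has bounded second moment, and the processes $\Pi$ are independent of that call. Cauchy–Schwarz gives $P(N_R>2n)\le O(n^{-1/2})+o(1)$. ∎

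### C. One hierarchy: global spreading

To prove Theorem 1(b), we attach the random variables to the *order of infection* instead of to the nodes. This yields a monotone percolation model inside the epidemic.

Call the blocks of level $k_0$ *cells*, and let $\nu=gb^{k_0-1}$ be their mean size. Put

$$\xi=10^{-3},\qquad s=T/g,\qquad m=\lfloor\xi g/T\rfloor.$$

We choose $T\ge1$ large, then $k_0$ large, then $g_0$ large.

*Construction.* The $j$-th node informed in a cell occupies its $j$-th *slot*. A *trial* toward a node at distance $x$ is a Poisson clock that is present with probability $p_x$. Label the first $\lfloor g/2\rfloor$ members of each group, and prepare the following independent objects.

1. Each slot has one trial for each label, aimed at the node with that label in the occupant's own group. It also has one trial toward each node outside the cell.
2. Each slot has a sequence of *spare* clocks.
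3. Each pair of slots in different cells has a *candidate link*, present with probability $p_x$ and carrying a clock at each end.

Trials toward the remaining nodes of the cell are drawn when needed. The first ring of a trial infects its target if that target is still susceptible.

When a node becomes informed, the trials aimed at it by other informed nodes are discarded. Their links to it are drawn afresh with the probabilities (4). Between cells this is done by thinning the candidate links, which is possible because of the inequality in Eq. (4).

A trial that infects a node in another cell keeps running as the caller's clock on that link. All remaining clocks on links between informed nodes are taken in order from the spares. These are the clocks on links inside the cell and on the link to one's infector. By Eq. (4) and the lack of memory of Poisson clocks, the construction has the correct law.

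A slot is *exposed* if one of its candidate links rings, at either end, before time $s$, or if one of its trials to another cell rings twice before $s$. A node uses no more spares than there are informed nodes in its cell. This gives a deterministic fact.

> (∗) Suppose a cell ends with at most $j$ informed nodes. Consider an occupied slot that is not exposed and whose first $j$ spares are silent up to time $s'\le s$. Then every trial of that slot that rings before $s'$ has an informed target at the end.

Indeed, the occupant cannot recover before private time $s'$.

*Exposed slots are rare.* Call a block *crowded* if its total $\sum P^+_\Gamma$ exceeds twice its mean population. Condition on the positions, and consider slots whose cells lie in no crowded block of level $k_0$ or higher.

Let $q_{aa'}\le2sp_x$ be the probability of a candidate link between slots $a,a'$ that rings before $s$. By Eq. (3),

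$$\sum_{a'}q_{aa'}\le CTe^{-\alpha_0k_0}\le\xi^2$$

for large $k_0$. The same bound on $2s\sum p_x$ shows that a double ring has probability at most $\xi$. Double rings are independent across slots.

Candidate links affect two slots at once. We remove this dependence by adding noise, a device from Ref. [16]. Let $Y_a=1$ if slot $a$ has an early-ringing candidate, or if an independent coin of probability $\xi$ succeeds.

Fix the values of all the other $Y$ variables. Their likelihood, given early candidates from $a$ to exactly a set $S$, is at most $\xi^{-|S|}$ times their likelihood given none. This is because the coins on $S$ can produce the same effect. By Bayes' rule, $a$ has no early candidate with conditional probability at least

$$\prod_{a'}\frac{1-q_{aa'}}{1-q_{aa'}+q_{aa'}/\xi}\ge1-\xi.$$

Thus $P(Y_a=1\mid\text{the others})\le2\xi$. By sequential coupling, the exposed slots are contained in an independent set of *marked* slots of density $3\xi$. In the cells excluded above, draw fictitious independent marks.

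*Good cells.* An unmarked slot is *strong* if its first $m$ spares are silent up to $s$. It is *quick* if its first $2\nu$ spares are silent up to $1/\nu$. A slot *hits* a label if the corresponding trial rings before $s$. A cell is *good* if:

- it is not crowded, and all its groups have $P^-_\Gamma\ge g/2$;
- for each $1\le j<m$, the strong slots among the first $j$ hit at least $j+1$ distinct labels;
- at least $m/10$ of its first $m$ slots are quick.

The first and third conditions have probability tending to one as $g\to\infty$, since $(1-3\xi)e^{-2}>1/10$.

For the second, a slot is strong with probability at least $1-4\xi$. While fewer than $m$ labels have been hit, at least $g/5$ remain, and each is hit with probability $p_1(1-e^{-T/g})$. For large $T$, the next slot is therefore strong and hits two new labels with probability at least $1-5\xi$. A $\pm1$ walk with this upward probability stays strictly positive with probability $1-10\xi$. A cell is thus good with probability at least $1-11\xi$.

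A good cell with one informed node ends with at least $m$. If it ended with $1\le j<m$, then (∗) would supply $j+1$ informed nodes with distinct labels.

Draw an arrow from one good cell to another if a trial from one of the quick slots counted above to a node of the second cell rings before $1/\nu$. By (∗), infection crosses every such arrow.

Given the marks and the absence of double rings, the trials of unmarked slots remain independent. Each rings before $1/\nu$ with probability at least $p_xe^{-s}/\nu\ge p_x/(2\nu)$. A good cell has at least $\nu/2$ nodes. We may therefore thin the arrows so that they are independent with probabilities

$$1-\exp(-mp_x/40). \tag{5}$$

For cells inside crowded blocks, use fictitious arrows with the same law.

*From cells to the whole network.* The *core* of a cell is the cell itself if it is good, and is empty otherwise. A block is *rich* if its core contains at least $1/8$ of its cells.

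The core of a higher block is the union of the cores of its rich children, provided that the block is not crowded and every ordered pair of these cores is joined by an arrow. Otherwise the block *fails* and its core is empty. Every core is strongly connected. The core of the whole network involves no fictitious variables.

By Eqs. (3) and (5), and a Chernoff bound for crowding, a block of level $k_0+k$ fails with probability at most

$$\epsilon_k=(b^2+1)\exp(-c_1ge^{\delta k})$$

for some $c_1>0$. If $\delta\ge e^{-c_1g}$ and $g$ is large, then

$$\sum_{k\ge1}\epsilon_k\le\frac{(b^2+1)e^{-c_1g}}{c_1g\delta}\le10^{-2}.$$

Let $D_k$ be the fraction of cells outside the core of such a block, with mean $\mu_k$ and variance $\sigma_k^2$. Discarding a child that is not rich replaces a value $D_k>7/8$ by $1$. Suppose $\mu_k\le1/8$. Then this replacement multiplies $|D_k-\mu_k|$ by at most $7/6$. By Chebyshev's inequality, it raises the mean by at most $\sigma_k^2/4$. The $b\ge2$ children are independent, so

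$$\sigma_{k+1}^2\le\tfrac{49}{72}\sigma_k^2+\epsilon_{k+1},\qquad \mu_{k+1}\le\mu_k+\tfrac14\sigma_k^2+\epsilon_{k+1}.$$

Since $\mu_0,\sigma_0^2\le11\xi$, induction gives $\mu_k\le22\xi+2\sum_j\epsilon_j<1/8$ for all $k$.

With probability at least $3/4$, the final core therefore contains half of the cells, and hence a quarter of the nodes. The seed is independent of the core. If it lies there, then $N_R\ge mN/(2\nu)\ge cN$. This has probability at least $3/16-o(1)$. ∎

### D. Several hierarchies: growth on a tree of layers

We turn to Theorem 2. Constants now depend only on $H$ and $z$.

Regard each hierarchy as a *layer* graph on $N$ *sites*. By exchangeability, the nodes may be assigned to the sites by independent uniform bijections, one per layer. We use continuous time, with each I-node calling at rate one. This does not change $N_R$.

Given the layers, define an auxiliary network $\mathcal T$. Its root has a uniform site in a private copy of each of the layers $2,\dots,H$. Every other site of a copy is a new node. That node receives uniform sites in new copies of the other $H-1$ layers, and so on. Calls into these new copies are called *outward*. A root of degree $d'$ calls at rate $d'/(d'+1)$, as if it also had one silent link in layer 1.

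In $\mathcal T$, the target of any call ends up informed. Moreover, an outward first call always succeeds, so it is followed by a second call. We use only these two facts, which hold for any timing of the calls.

A *pattern* is a finite rooted tree with a layer specified for each link. At each node $v$, the first $m_v\in\{0,1,2\}$ calls are prescribed along pattern links. Let $k_v$ be the degree of $v$ in the pattern. Let $e_v$ count the pattern nodes that share a copy with $v$ but are not adjacent to it.

Put $p=\max_xp_x$, so that $p\le\lambda/g\le z/20$ by Eq. (1). Let $X$ be Poisson with mean $z$.

**Lemma 1.** *Averaged over the layers, the expected number of realizations of a fixed pattern in $\mathcal T$ is at least*

$$(1-o(1))\,\lambda^{\#\mathrm{links}}\prod_vE\big[(X+k_v+pe_v)^{-m_v}\big],$$

*uniformly in the profile. If $m_v=e_v=0$, forbidding further links at some sites of $v$ costs at most a factor $e^{-z}$.*

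*Proof.* Sum over assignments of distinct sites to the nodes in each layer. Each copy contributes $1/N$ for its uniform entry site, and each link contributes $\lambda/N$. The number of assignments cancels these powers of $N$, up to a factor $1-o(1)$.

The prescribed calls have probability $\prod_v(\deg v)^{-m_v}$. For $m_v=1,2$, write

$$(\deg v)^{-m_v}=\int_0^\infty t_v^{m_v-1}e^{-t_v\deg v}\,dt_v,$$

and put $t_v=0$ if $m_v=0$. Condition on the positions of the chosen sites. There are four contributions to the mean of the exponential.

- Pattern links give $\prod_ve^{-k_vt_v}$.
- Each unchosen site independently gives at least $1-(\lambda/N)\sum_v(1-e^{-t_v})$. Over all layers, this gives at least $(1-o(1))\prod_vEe^{-t_vX}$.
- A nonadjacent pair in one copy gives at least $e^{-p(t_u+t_v)}$, by Jensen's inequality.
- Chosen sites in different copies have independent uniform positions, and are linked with probability $O(1/N)$.

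Integration proves the bound. Setting $t_v=\infty$ on the forbidden links proves the last statement. ∎

A node of $\mathcal T$ other than the root is *fresh* if it is infected, has not yet called, and was reached at a site of degree one in layer 1. For $t\ge1$, let $F_t$ be the number of fresh nodes at time $t$, capped at $M$. Set $F_t=0$ unless the root has recovered by time 1.

**Lemma 2.** *There are constants $M,K_0$ such that, for large $N$ and every profile, $EF_K\ge20$ for some $K\in[1,K_0]$.*

*Proof.* We count chains of *segments*. Each segment lies in one copy and leads from an entry node to an exit node, which is the entry of the next segment.

*Weights.* Put $d=X+1$, $y=E(1/d)=(1-e^{-z})/z\le1/9$ and $r=0.95$. By the identity $zEf(X+1)=E[Xf(X)]$, the factors in Lemma 1 can be expressed through

$$A_e=E\frac{X}{d+pe},\qquad B_e=E\frac{X(X-1)}{(d+pe)^2},\qquad \tau_e=E\Big[\frac1{d+pe}+\frac X{(d+pe)^2}\Big]+\frac{B_e}4,$$

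where the integer $e$ stands for $e_v$. We claim that

$$A_e\ge\tfrac89r^e,\qquad B_e\ge B_0r^{2e}\ge\tfrac{56}{81}r^{2e},\qquad \tau_e\ge\tau_0r^{2e},\qquad \tfrac14B_0\tau_0\ge\tfrac1{16}. \tag{6}$$

First, $A_0=1-y$ and $(1-y)(1-2y)\le B_0\le1$. Also $\tau_0=1-A_0/2-B_0/4$. The product $B_0\tau_0$ increases with $B_0$ in this range, so

$$4B_0\tau_0\ge1+2y-15y^2+16y^3-4y^4\ge1.$$

For the dependence on $e$, use $(1+pe/d)^{-m}\ge\exp(-mpe/d)$, where $m=1,2$ is the power in the denominator. Then apply Jensen's inequality, weighted by the terms at $e=0$. Since $\exp(-p/z)>r$, it suffices to bound the weighted mean of $m/d$ by $1/z$ for $A$, and by $2/z$ for $B$ and $\tau$.

For $A$ and $B$ the weights increase with $X$, so these means are at most $y$ and $2y$. For the remaining part of $\tau$, put $u=E(1/d^2)$. It is enough that $3u\le(2/z)(2y-u)$. Now

$$\frac1{d^2}\le\frac1{d(d+1)}+\frac1{d(d+1)(d+2)}+\frac8{d(d+1)(d+2)(d+3)},$$

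so $u\le z^{-2}+z^{-3}+8z^{-4}\le1.21/z^2$. The required inequality follows from $1.21(3+2/9)<4(1-e^{-9})$. This proves Eq. (6).

*Two hierarchies.* A *relay* calls the next node in its copy either first, or second after an outward first call. Charge each link factor $\lambda$ to the caller. A relay then has weight

$$A_e/2+B_e/4\ge q_e\equiv\tfrac49r^e+\tfrac{14}{81}r^{2e}.$$

A *stopper* either calls its predecessor first, or calls outward first and then calls outward or to its predecessor. Its weight is $\tau_e$.

We use two types of segment, each with $j+2$ nodes in its copy.

1. The first call of the entry starts a path through $j$ relays to the exit.
2. The second call of the entry starts a path of relays to the exit. Its first call starts a disjoint path of relays ending in a stopper. There are $j-1$ relays in all, which can be divided between the paths in $j$ ways.

In either case the segment is a path. Its two ends have $j$ nonadjacent nodes in the copy, and its inner nodes have $j-1$. By Eq. (6), the weights of the two types, excluding the exit, are at least

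$$w_1(j)=\tfrac49r^jq_{j-1}^{\,j},\qquad w_2(j)=\tfrac j{16}r^{4j-2}q_{j-1}^{\,j-1}.$$

The exit costs a further $r^j$ if the next segment has type 1, and $r^{2j}$ if it has type 2. Chains are therefore counted from below by powers of the matrix

$$W_{ii'}=\sum_{j=0}^4w_i(j)r^{i'j},\qquad i,i'\in\{1,2\}.$$

The following values are rounded down.

| $j$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $w_1(j)$ | 0.4444 | 0.2606 | 0.1341 | 0.0606 | 0.0241 |
| $w_2(j)$ | 0 | 0.0564 | 0.0531 | 0.0329 | 0.0159 |
| $r^j+0.16r^{2j}$ | 1.160 | 1.094 | 1.032 | 0.974 | 0.920 |

Thus $W(1,0.16)^{\mathsf T}\ge(1.02,0.163)^{\mathsf T}\ge1.01\,(1,0.16)^{\mathsf T}$. Chains of $n$ segments have total weight at least $c\,(1.01)^n$.

No endpoint is counted twice. An endpoint determines the sequence of copies and their entries and exits. Within a copy, the calls determine both paths. In type 2 the first path stops without visiting the exit, so that exit cannot also arise from type 1.

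*More hierarchies.* For $H\ge3$, use segments with zero or one relay. The entry starts the segment either with its first call, or with its second call after a first call into a different outward layer. Endpoints are again distinct. At $e=0$, the entry and relay weights are at least

$$a_H=\frac89\,\frac{H-1}H+\frac{56}{81}\,\frac{(H-1)(H-2)}{H^2},\qquad \rho_H=\frac8{9H}+\frac{56}{81}\,\frac{H-1}{H^2}.$$

A relay makes the entry and exit nonadjacent, which costs at most a factor $r^4>0.81$. The growth factor is therefore at least $a_H(1+0.81\rho_H)$. This exceeds $1.01$ in every case: $a_3>0.746$ and $\rho_3>0.449$; $a_4>0.925$ and $\rho_4>0.22$; and $a_H>1.04$ for $H\ge5$.

*Ends and timing.* Require the root to have exactly one link, in layer 2, leading to the first entry. Close the chain with one or two segments having $j=0$, so that it ends at a site of degree one in layer 1. By Lemma 1, these requirements cost a constant factor.

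Each endpoint is reached through at most $L=5n+3$ first or second calls. There are thus at most $M=2^{L+1}$ endpoints.

The waiting times between calls are independent of their targets. With probability at least $c$, the root calls twice by time 1, the at most $2L$ other waits along the chain sum to at most $4L$, and the endpoint waits longer than 2 before calling. The endpoint is then fresh for at least a unit of time within $[1,4L+3]$. Hence

$$\int_1^{4L+3}EF_t\,dt\ge(1-o(1))\,c\,(1.01)^n.$$

A sufficiently large fixed $n$ proves the lemma. ∎

### E. Several hierarchies: global spreading

Write $F=F_K$, and let $d_s$ be the degree of site $s$ in its layer. Since $F\le M$, the layers satisfy $E[F\mid\text{layers}]\ge10$ with probability at least $10/M$. By Markov's inequality, with probability at least $5/M$ they also satisfy $\sum_sd_s^2\le CN$. Fix such layers.

Disclose the bijections only as needed. When a site is called, disclose its owner. When a node first calls, disclose all its sites. An I-node with a link calls at rate one whatever its other sites are, so the undisclosed parts of the bijections remain uniform.

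An I-node is now called *fresh* if it has not called and its only disclosed site has degree one and lies in layer 1.

**Lemma 3.** *There is $\varepsilon>0$ with the following property. If at time $t$ fewer than $\varepsilon N$ nodes are informed and at least $Z$ are fresh, then at least $2Z$ are fresh at time $t+K$, with conditional probability at least $1-C/Z$.*

*Proof.* On $[t,t+K]$, give each nonisolated site a rate-one clock whose rings point to uniform neighbors in its layer. A ring at $s$ is accepted as a call with probability $d_s/\deg v$, provided its owner $v$ is in state I.

Among $Z$ fresh nodes, *select* those whose disclosed site is silent on $[t,t+1]$. Their number $Z'$ is at least $Z/3$ with probability $1-O(1/Z)$.

*An exploration containing all calls.* To explore a site from a given time, follow all its later rings, accepted or not. Disclose the owner of each target. If that owner was susceptible at time $t$, disclose all its sites and explore them from the time of the ring.

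First explore, from time $t$, all sites of informed nodes except the undisclosed sites of the selected nodes. Then explore the remaining sites of the selected nodes, one node at a time. Every actual call is among the explored rings.

A site reached again at an earlier time adds only a stretch of its clock that has not been examined. Each step is thus conditionally dominated by a branching process, run for time $K$, in which each particle produces $H$ more at rate one. The number $U_i$ of new rings in the step of the $i$-th selected node therefore satisfies $E[U_i^2\mid\text{past}]\le C$.

The same domination applies to the whole exploration. Given $\eta>0$, we can therefore choose $\varepsilon<\eta$ so that at most $\eta N$ sites are disclosed, with probability $1-O(1/N)$. The estimates below are applied up to the time this bound is exceeded.

*Collisions.* Explore one layer from a uniform site, and let $S$ be a fixed set of its sites. The expected number of time-ordered sequences of $k$ rings ending in $S$ is at most $K^k/k!$ times the probability that simple random walk is in $S$ after $k$ steps. The degrees form an invariant measure for that walk. Hence

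$$P(\text{the exploration meets }S)\le\frac{e^K}N\sum_{s\in S}\max(1,d_s)\le C\sqrt{|S|/N}. \tag{7}$$

Call a selected node *lost* if another of its sites is disclosed before its turn. Each newly disclosed owner is a waiting selected node with probability at most $2Z'/N$. Thus at most $3\eta Z'$ nodes are lost, with probability $1-O(1/Z)$.

For a node that is not lost, couple its step with an independent exploration of $\mathcal T$. They agree unless there is a *collision*. This means that the tree exploration meets a previously disclosed site, or uses one site in two copies, or that a new owner turns out to be a selected node.

The size of the tree exploration is bounded in probability. Apply Eq. (7) to its copies one after another. It follows that the conditional collision probability tends to zero as $\eta\to0$ and $N\to\infty$, uniformly in the past.

*Counting fresh nodes.* If node $i$ is not lost and has no collision, let $G_i$ be the value of $F$ in its tree. Otherwise let $G_i=-MU_i$.

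Suppose a step has no collision and $F>0$, and no ring from a later step points to any of its new nodes. These nodes then evolve exactly as in $\mathcal T$. The selected node itself recovers by time $t+1$, before its layer-1 site can ring.

A later ring can spoil at most one earlier step, which removes at most $M$ counted nodes. Such a ring occurs only in a step that is lost or has a collision. The number of fresh nodes at time $t+K$ is therefore at least $\sum_iG_i$.

For small $\eta$, Cauchy–Schwarz gives $E[G_i\mid\text{past}]\ge9$ for nodes that are not lost. For lost nodes this mean is at least $-C$. With at most $3\eta Z'$ lost nodes, the conditional means sum to at least $8Z'$. The conditional variances are bounded. Chebyshev's inequality for martingales now gives $\sum_iG_i\ge7Z'\ge2Z$ with probability $1-O(1/Z)$. ∎

*Proof of Theorem 2.* The event $F>0$ has probability at least $10/M$, and it requires the tree exploration to meet a site of degree one in layer 1. By Eq. (7), applied copy by copy, such sites have density at least $c$. The seed is therefore fresh with probability at least $c$.

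Choose $Z_0$ so that $\sum_{j\ge0}C/(2^jZ_0)\le1/2$, with $C$ from Lemma 3. Over a bounded time, the number of disclosed sites is bounded in probability, so losses and collisions have probability $o(1)$. Also $P(F\ge2)\ge9/M$. Any fixed number $Z$ of fresh nodes thus doubles in one interval with probability at least $[9/(eM)]^Z-o(1)$. It follows that $Z_0$ fresh nodes are reached with probability bounded below.

From then on, Lemma 3 shows that with probability at least $1/2$ the doubling continues until $\varepsilon N$ nodes are informed. It cannot continue forever, so $N_R\ge\varepsilon N$. The layers fixed above have probability at least $5/M$, and no constant depends on the profile. ∎

## IV. Summary

The dependence on dimensionality reported in Ref. [2] persists in the infinite system. With one hierarchy, spreading is already local slightly below $\alpha=\ln b$. For $b=2$, any nonzero outbreak fraction measured at $\alpha\ge\ln2$ must therefore vanish as $N$ grows. For large groups, global spreading extends to within $e^{-\Theta(g)}$ of $\ln b$.

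With two or more independent hierarchies, $z\ge9$ and $g\ge10$ suffice for global spreading, however the links are distributed over social distance. Some condition on $z$ is necessary. The expected number of self-avoiding paths of length $k$ from the seed is at most $z^k$, so spreading is local for $z<1$ at every $H$.

The value 9 is not claimed to be optimal. The proofs do not determine the limiting outbreak fraction, and Theorem 1(b) does not cover small groups or $\alpha\le0$.
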